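\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\indic}[1]{\mathbf{1}_{\left\{ #1 \right\}}}

\title{A short construction of Brownian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
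Jego \cite{Jeg20} proved that two families of random measures built from the local times of small circles by a planar Brownian motion converge in the whole subcritical regime, and that their limits are related by an explicit formula. One family is an exponential of the square root of the local times. The other is a normalised area measure on thick points. We give a short, self-contained proof of these theorems which uses one-point estimates only. It needs no truncation, no two-point computation and no Bessel process.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Kahane's theory of Gaussian multiplicative chaos \cite{Kah85} gives a meaning to the exponential of a log-correlated Gaussian field. The square root of the local times of planar Brownian motion is not Gaussian, but it resembles such a field in many ways. Jego \cite{Jeg20} showed that it can also be exponentiated, for all subcritical parameters. The resulting measure is now called Brownian multiplicative chaos. His proof is a long truncated second moment argument. Our aim is to prove the same theorems by looking at one point at a time.

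\medskip
Fix a bounded simply connected open set $D \subset \R^2$ and a point $x_0 \in D$. Let $B$ be a planar Brownian motion started at $x_0$ and let $\tau$ be the time at which it leaves $D$. For $x \in D$ and $\eps \in (0,1)$, the local time of the circle $\partial D(x,\eps)$ is
\begin{equation}\label{eq:local time}
L_{x,\eps}(t) := \lim_{r \downarrow 0} \frac{1}{2r} \int_0^t \indic{\eps - r \leq \abs{B_u - x} \leq \eps + r} du .
\end{equation}
As in \cite{Jeg20}, $L_{x,\eps}(\tau)$ is set to $0$ when the circle is not contained in $D$. For $\gamma \in (0,2)$ and Borel sets $A \subset D$, $T \subset \R$, put
\begin{align*}
\mu_\eps^\gamma(A) & := \sqrt{\abs{\log \eps}}\, \eps^{\gamma^2/2} \int_A e^{\gamma \sqrt{L_{x,\eps}(\tau)/\eps}}\, dx, \\
\nu_\eps^\gamma(A \times T) & := \abs{\log \eps}\, \eps^{-\gamma^2/2} \int_A \indic{\sqrt{L_{x,\eps}(\tau)/\eps} - \gamma \abs{\log \eps} \in T} dx .
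\end{align*}
The next two statements are Theorems 1.1 and 1.2 of \cite{Jeg20}, together with the $L^1$ convergence also obtained there.

\begin{theorem}\label{th:convergence}
Let $\gamma \in (0,2)$. There are random Borel measures $\mu^\gamma$ on $D$ and $\nu^\gamma$ on $D \times (\R \cup \{+\infty\})$ such that $\mu_\eps^\gamma \to \mu^\gamma$ and $\nu_\eps^\gamma \to \nu^\gamma$ in probability as $\eps \to 0$, for the vague topologies of these two spaces. For every Borel set $A \subset D$ and $b \in \R$, we also have $\mu_\eps^\gamma(A) \to \mu^\gamma(A)$ and $\nu_\eps^\gamma(A \times (b,\infty)) \to \nu^\gamma(A \times (b,\infty))$ in $L^1$.
\end{theorem}

Write $R(x,D)$ for the conformal radius and $G_D$ for the Green function, normalised as in \eqref{eq:Green} below.

\begin{theorem}\label{th:identification}
Let $\gamma \in (0,2)$. Almost surely, $\nu^\gamma(dx,dt) = (2\pi)^{-1/2} \mu^\gamma(dx)\, e^{-\gamma t} dt$. For every Borel set $A \subset D$,
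\[
\E [\mu^\gamma(A)] = \sqrt{2\pi}\, \gamma \int_A R(x,D)^{\gamma^2/2} G_D(x_0,x)\, dx .
\]
This quantity is finite, and it is positive when $A$ has positive area.
\end{theorem}

We derive both theorems from a single statement, in which the thickness level is allowed to move with $\eps$. For $\beta \geq 0$, define
\begin{equation}\label{eq:def F}
F_\eps^\beta(x) := \abs{\log \eps}\, \eps^{-\beta^2/2} \indic{L_{x,\eps}(\tau)/\eps > \beta^2 (\log \eps)^2},
\qquad
\Theta_\eps^\beta(f) := \int_D f(x) F_\eps^\beta(x)\, dx .
\end{equation}

\begin{theorem}\label{th:key}
Let $\gamma \in (0,2)$. There is a random finite measure $\Theta^\gamma$ on $D$, with mean measure $R(x,D)^{\gamma^2/2} G_D(x_0,x)\, dx$, such that for every bounded Borel function $f$ on $D$,
\[
\Theta_\eps^\beta(f) \longrightarrow \Theta^\gamma(f) := \int f \, d\Theta^\gamma \quad \text{in } L^1 \text{ as } (\eps,\beta) \to (0,\gamma).
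\]
\end{theorem}

\begin{remark}
Taking a lower limit along $r = 1/j$ in \eqref{eq:local time} gives a version of $L_{x,\eps}(\tau)$ which is jointly measurable in $x$ and the path, and we need nothing more. By Fubini's theorem, for each $\eps$, all jointly measurable versions define the same measures almost surely. Our results therefore apply to the continuous version used in \cite{Jeg20}.
\end{remark}

\subsection{Relation with other works}

Bass, Burdzy and Khoshnevisan \cite{BBK94} were the first to build measures on thick points from the local times of circles. Their $L^2$ argument covers $\gamma < 1$. Jego \cite{Jeg20} reached every $\gamma < 2$ by adapting Berestycki's approach to Gaussian chaos \cite{Ber17}. He removes the points that are too thick at some scale, and bounds the second moment of what remains through the joint law of the local times of three circles. He then proves a Cauchy property in $L^2$, using a decoupling lemma and estimates on the zero-dimensional Bessel process. The works on the critical case \cite{Jeg21}, on random walk \cite{Jeg23} and on loop soups \cite{ABJL23} build on this construction. We know of no other proof of Theorems \ref{th:convergence} and \ref{th:identification}.

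A\"id\'ekon, Hu and Shi \cite{AHS20} constructed the limiting measure for all $\gamma < 2$, in domains with piecewise analytic boundary, as the limit of a martingale obtained by revealing the path on finer and finer grids. They obtain uniform integrability from a change of measure and a truncation, and they do not treat the approximations $\mu_\eps^\gamma$ and $\nu_\eps^\gamma$. The conditional expectations $M_k(x)$ used below play the role of their martingale densities.

The ingredients of our proof have precedents. Conditioning on the endpoints of excursions between concentric circles is a technique of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ01}, also used in \cite{Jeg20}. That the local time of a small circle is nearly exponential appears in \cite{BBK94} and \cite{Jeg20}. Summing martingale increments in $L^p$, for $p$ close to $1$, with the von Bahr--Esseen inequality \cite{vBE65} is Biggins' method for branching random walks \cite{Big92}. It has analogues for Gaussian chaos, see for instance \cite{LQT24}. Our contribution is to apply that method directly to $\Theta_\eps^\beta$, with a separate filtration at each point. This replaces both the second moment bound and the Cauchy estimate of \cite{Jeg20}. Letting $\beta$ vary then makes a separate study of $\mu_\eps^\gamma$ unnecessary.

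No result from these papers is assumed. We use the strong Markov property, Tanaka's formula and Doob transforms \cite{RY99}, and classical formulas for the Green function and the Poisson kernel \cite[Chapter 2]{Law05}. We do not revisit the further properties of $\mu^\gamma$ established in \cite{AHS20,Jeg20}, such as almost sure positivity, carrying dimension and conformal covariance.

\subsection{Organisation of the paper}

Let $r_k$ be a geometric sequence of radii. Let $M_k(x)$ be the conditional expectation of $F_\eps^\beta(x)$ given the path with its excursions from $\partial D(x,r_{k+1})$ to $\partial D(x,r_k)$ erased. We write $F_\eps^\beta(x)$ as a telescoping sum of the increments $M_{k+1}(x) - M_k(x)$. At points more than $2r_k$ apart, these increments are exact martingale differences. Integrating over $x$ therefore gains a factor $r_k^{2(p-1)}$ in the $p$-th moment. On the other hand, $\E[M_k(x)^p]$ is at most about $r_k^{-p(p-1)\gamma^2/2}$, uniformly in $\eps$. The gain wins when $p\gamma^2 < 4$, and such a $p > 1$ exists exactly when $\gamma < 2$. It then suffices to let $\eps \to 0$ in $M_k(x)$ for fixed $k$, which is a question about a fixed number of independent variables.

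Section \ref{sec:prelim} describes the local time of one circle and the excursion decomposition. Section \ref{sec:first} computes the first moment and Section \ref{sec:UI} bounds $\E[M_k(x)^p]$. Section \ref{sec:convergence} proves that $\Theta_\eps^\beta(f)$ converges, and Section \ref{sec:vague} deduces the three theorems. Three elementary lemmas on sums of random variables are proved in Appendix \ref{sec:appendix}.

\medskip
\noindent\textbf{Notations:}
\begin{enumerate}
\item[--] $\prob_y$ is the law of Brownian motion started at $y$, and $\prob := \prob_{x_0}$. The exit time of a domain $U$ is $\tau_U$.
\item[--] $D(x,r)$, $\bar D(x,r)$ and $\partial D(x,r)$ are the open disc, the closed disc and the circle.
\item[--] $n := \log(1/\eps)$, which need not be an integer, and $\ell_{x,\eps}(t) := L_{x,\eps}(t)/\eps$.
\item[--] $\Lambda := 1 + \operatorname{diam} D$, so that $D \subset D(x,\Lambda)$ for all $x \in D$.
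\item[--] The Green function of a bounded domain $U$ is $\pi$ times the time integral of the transition density of $B$ killed at $\tau_U$. It is symmetric and satisfies
\begin{equation}\label{eq:Green}
G_U(x,y) = \E_y \left[ \log \abs{B_{\tau_U} - x} \right] - \log \abs{y-x}.
\end{equation}
In particular $G_{D(x,r)}(x,y) = \log (r/\abs{y-x})$. Moreover,
\begin{equation}\label{eq:Green asymptotic}
G_D(x,y) = - \log \abs{y-x} + \log R(x,D) + o(1) \quad \text{as } y \to x.
\end{equation}
\end{enumerate}
Constants $C$ may change from line to line. They depend only on $D$ and $\gamma$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The local time of one circle}

\begin{lemma}\label{lem:tail}
Let $U$ be a bounded domain containing $\bar D(x,\eps)$. Let $g_-$ and $g_+$ be the minimum and the maximum of $G_U(x,\cdot)$ on $\partial D(x,\eps)$. For $y \in U$ with $\abs{y-x} \geq \eps$ and $t \geq 0$,
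\[
\frac{G_U(x,y)}{g_+}\, e^{-t/(2g_-)} \leq \prob_y \left( \ell_{x,\eps}(\tau_U) > t \right) \leq \frac{G_U(x,y)}{g_-}\, e^{-t/(2g_+)} .
\]
The upper bound also holds when $\abs{y-x} < \eps$.
\end{lemma}

\begin{proof}
Write $\ell = \ell_{x,\eps}$. By Tanaka's formula, $\log (\abs{B_u - x} \vee \eps) - \ell(u)/2$ is a martingale whose bracket at time $u$ is at most $u/\eps^2$. Since $\tau_U$ is integrable, optional stopping and \eqref{eq:Green} give
\begin{equation}\label{eq:mean}
\E_y [\ell(\tau_U)] \leq 2 G_U(x,y), \quad \text{with equality if } \abs{y-x} \geq \eps .
\end{equation}
Set $\phi(t) := \prob_y(\ell(\tau_U) > t)$ and $\Phi(t) := \int_t^\infty \phi = \E_y [(\ell(\tau_U) - t)_+]$. Consider the stopping time
\begin{equation}\label{eq:zeta}
\zeta_t := \inf \{ u \geq 0 : \ell(u) > t \}.
\end{equation}
We have $\{\ell(\tau_U) > t\} = \{\zeta_t < \tau_U\}$. On this event, $\ell(\zeta_t) = t$ and $B_{\zeta_t} \in \partial D(x,\eps)$. The strong Markov property and \eqref{eq:mean} give $\Phi(t) = \E_y [ 2 G_U(x,B_{\zeta_t}) ; \zeta_t < \tau_U ]$, so that
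\[
2 g_- \phi(t) \leq \Phi(t) \leq 2 g_+ \phi(t).
\]
As $\Phi$ is Lipschitz with $\Phi' = -\phi$ almost everywhere, it follows that
\[
\Phi(0) e^{-t/(2g_-)} \leq \Phi(t) \leq \Phi(0) e^{-t/(2g_+)}.
\]
Combine the last two displays and use \eqref{eq:mean} for $\Phi(0)$.
\end{proof}

\subsection{Excursions around a point}

Let $h > 0$ be a constant, to be chosen in Section \ref{sec:UI}. For integers $k \geq 1$, put
\[
r_k := e^{-hk}, \qquad D_k := \{ x \in D : \bar D(x,r_k) \subset D \setminus \{x_0\} \}.
\]
The sets $D_k$ increase to $D \setminus \{x_0\}$. For $x \in D_k$, let $T_0 := 0$ and, for $i \geq 1$,
\[
S_i := \inf \{ t \geq T_{i-1} : \abs{B_t - x} = r_{k+1} \}, \qquad T_i := \inf \{ t \geq S_i : \abs{B_t - x} = r_k \}.
\]
Let $N = N_k(x)$ be the number of indices $i$ with $S_i < \tau$. We call the paths $B[S_i,T_i]$, $1 \leq i \leq N$, the \emph{$k$-excursions around $x$}. Their \emph{endpoints} are $z_i := B_{S_i}$ and $w_i := B_{T_i}$. We call the paths $B[T_{i-1}, S_i \wedge \tau]$, $1 \leq i \leq N+1$, the \emph{outer pieces}. Each of these paths is shifted so as to start at time $0$. Let $\Fc_k(x)$ be the $\sigma$-field generated by the sequence of outer pieces. It determines $N$ and the endpoints.

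\begin{lemma}\label{lem:excursions}
Let $x \in D_k$.
\begin{enumerate}
\item[(i)] Given $\Fc_k(x)$, the $k$-excursions around $x$ are independent, and the $i$-th one is a Brownian motion from $z_i$ conditioned to leave $D(x,r_k)$ at $w_i$.
\item[(ii)] $\Fc_k(x) \subset \Fc_{k+1}(x)$.
\item[(iii)] Let $y \in D_k$ with $\abs{x-y} > 2r_k$. For $j \geq k$, the sequence of endpoints of the $j$-excursions around $y$ is $\Fc_k(x)$-measurable. So is $\ell_{y,\eps}(\tau)$ for $\eps \leq r_k$.
\item[(iv)] With $\lambda_k := \log (\Lambda / r_{k+1})$, we have $\prob(h(N-1) \geq t) \leq e^{-t/\lambda_k}$ for all $t \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\bar D(x,r_k) \subset D$, no excursion is interrupted by $\tau$. By the strong Markov property at the times $S_i$ and $T_i$, each outer piece and each excursion depends on the earlier ones only through its starting point. Now disintegrate the law of each excursion with respect to its final point. On $\{N = m\}$, the joint law of all these paths becomes a measure on the $m+1$ outer pieces times the product of the $m$ conditioned laws.

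(ii) Each $(k+1)$-excursion around $x$ is a subpath of a $k$-excursion. The outer pieces of level $k$ are thus obtained from those of level $k+1$ by erasing what happens between a visit to $\partial D(x,r_{k+1})$ and the next visit to $\partial D(x,r_k)$.

(iii) The $k$-excursions around $x$ stay in $\bar D(x,r_k)$, which is disjoint from $\bar D(y,r_k)$. Every visit to the latter disc is therefore recorded, in chronological order, in the outer pieces.

(iv) Start from $\partial D(x,r_k)$. The probability of reaching $\partial D(x,r_{k+1})$ before leaving $D(x,\Lambda)$ is $\log(\Lambda/r_k)/\log(\Lambda/r_{k+1}) = 1 - h/\lambda_k \leq e^{-h/\lambda_k}$. Hence $\prob(N - 1 \geq j) \leq e^{-hj/\lambda_k}$ for all integers $j \geq 0$. Take $j = \lceil t/h \rceil$.
\end{proof}

\subsection{The local time of one excursion}

Let $H(\xi,w) := (r_k^2 - \abs{\xi - x}^2)/\abs{w - \xi}^2$ be the Poisson kernel of $D(x,r_k)$, normalised to equal $1$ at $\xi = x$. Set
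\[
\kappa := \left( \frac{1 + e^{-h}}{1 - e^{-h}} \right)^2 .
\]
Note that $\kappa > 1$ and that $\kappa \to 1$ as $h \to \infty$.

\begin{lemma}\label{lem:one excursion}
Let $\eps \leq r_{k+1}$ and $s := \log (r_k/\eps)$. Consider a Brownian motion from $z \in \partial D(x,r_{k+1})$ conditioned to leave $D(x,r_k)$ at $w$. Let $X$ be the value of $\ell_{x,\eps}/(2s)$ at its exit time. Then
\begin{equation}\label{eq:X upper}
\prob(X > t) \leq \frac{\kappa h}{s}\, e^{-t} \quad \text{for all } t \geq 0,
\end{equation}
and, for fixed $k$, $z$ and $w$,
\begin{equation}\label{eq:X limit}
s e^t\, \prob(X > t) \longrightarrow \frac{h}{H(z,w)} \quad \text{as } \eps \to 0, \text{ uniformly in } t \geq 0.
\end{equation}
\end{lemma}

\begin{proof}
Let $U = D(x,r_k)$ and let $\zeta = \zeta_{2st}$ be as in \eqref{eq:zeta}. The conditioned process is the Doob transform of $B$ by $H(\cdot,w)$, so
\[
\prob(X > t) = \E_z \left[ H(B_\zeta,w) ; \zeta < \tau_U \right] / H(z,w).
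\]
In Lemma \ref{lem:tail} we have $g_- = g_+ = s$ and $G_U(x,z) = h$, whence $\prob_z(\zeta < \tau_U) = (h/s) e^{-t}$. If $\abs{\xi - x} \leq \rho r_k$ with $\rho < 1$, then $\frac{1-\rho}{1+\rho} \leq H(\xi,w) \leq \frac{1+\rho}{1-\rho}$. Applying this to $z$ and $B_\zeta$ with $\rho = e^{-h}$ gives \eqref{eq:X upper}. Applying it to $B_\zeta$ with $\rho = \eps/r_k$ gives \eqref{eq:X limit}.
\end{proof}

\section{First moment estimates}\label{sec:first}

\begin{proposition}\label{prop:first}
Let $x \in D \setminus \{x_0\}$. For all $\eps \in (0,1)$ and $\beta \geq 0$,
\begin{equation}\label{eq:first bound}
\E [F_\eps^\beta(x)] \leq \Lambda^{\beta^2/2} \log \frac{\Lambda}{\abs{x - x_0}} .
\end{equation}
Moreover, as $(\eps,\beta) \to (0,\gamma)$,
\begin{equation}\label{eq:first limit}
\E [F_\eps^\beta(x)] \longrightarrow R(x,D)^{\gamma^2/2} G_D(x_0,x).
\end{equation}
\end{proposition}

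\begin{proof}
Running $B$ until it leaves $U = D(x,\Lambda)$ can only increase the local time. For this domain $g_\pm = n + \log \Lambda$, and Lemma \ref{lem:tail} gives
\[
\E [F_\eps^\beta(x)] \leq \frac{n}{n + \log \Lambda} \log \left( \frac{\Lambda}{\abs{x-x_0}} \right) \exp \left( \frac{\beta^2}{2} \Big( n - \frac{n^2}{n + \log \Lambda} \Big) \right).
\]
Since $n^2/(n + \log \Lambda) \geq n - \log \Lambda$, this proves \eqref{eq:first bound}. For \eqref{eq:first limit}, apply Lemma \ref{lem:tail} with $U = D$, $t = \beta^2 n^2$ and $\eps$ small. By \eqref{eq:Green asymptotic}, $g_\pm = n + \log R(x,D) + o(1)$. Thus $n/g_\pm \to 1$ and $n^2/g_\pm = n - \log R(x,D) + o(1)$, and the two bounds yield the same limit.
\end{proof}

\section{Uniform integrability}\label{sec:UI}

We now fix the parameters. Given $\gamma \in (0,2)$, choose $\bar\gamma \in (\gamma,2)$, and then $p \in (1,2]$ with $p \bar\gamma^2 < 4$. Finally choose $h$ so large that
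\begin{equation}\label{eq:alpha}
\alpha := \frac{\bar\gamma^2}{2}\, p\, (\kappa^2 p - 1) < 2(p-1).
\end{equation}
This is possible because $\alpha \to p(p-1)\bar\gamma^2/2$ as $h \to \infty$. It is the only use of the assumption $\gamma < 2$.

In this section and the next, $\beta \in [0,\bar\gamma]$ and $\eps \leq r_1$. Let $J = J(\eps)$ be the integer such that $r_{J+1} < \eps \leq r_J$. For $1 \leq k \leq J$ and $x \in D_k$, define
\[
M_k(x) := \E \left[ F_\eps^\beta(x) \mid \Fc_k(x) \right] \quad \text{if } k < J, \qquad M_J(x) := F_\eps^\beta(x).
\]
The dependence of $M_k$ on $\eps$ and $\beta$ is left implicit.

Suppose that $k < J$, and put $s := \log(r_k/\eps) = n - hk \geq h$. Since $\eps \leq r_{k+1}$, all the local time of $\partial D(x,\eps)$ is accumulated during the $k$-excursions around $x$. By Lemma \ref{lem:excursions}(i),
\begin{equation}\label{eq:M}
M_k(x) = n e^{\beta^2 n/2}\, \mathbf{P} \left( X_1 + \dots + X_N > \frac{\beta^2 n^2}{2s} \right).
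\end{equation}
Here $N$ and the endpoints $(z_i,w_i)$ are frozen. Under $\mathbf{P}$ the $X_i$ are independent, and $X_i$ has the law of Lemma \ref{lem:one excursion} with $(z,w) = (z_i,w_i)$. We always use the version \eqref{eq:M} of $M_k(x)$. It is a Borel function of $(z_i - x, w_i - x)_{i \leq N}$, and so it is jointly measurable in $x$ and the path.

\begin{proposition}\label{prop:Lp}
For $1 \leq k \leq J$, uniformly in $\eps$ and $\beta$,
\[
\int_{D_k} \E [M_k(x)^p]\, dx \leq C k^{2p} r_k^{-\alpha}.
\]
\end{proposition}

We need the following variant of Chernoff's bound, proved in Appendix \ref{sec:appendix}. Its prefactor $Q$ will absorb the factor $n$ in \eqref{eq:M}.

\begin{lemma}\label{lem:Chernoff}
Let $q > 0$. Let $X_1, \dots, X_N$ be independent nonnegative variables with $\mathbf{P}(X_i > t) \leq q e^{-t}$ for all $t \geq 0$, and set $Q := Nq$. For all $u \geq 0$,
\[
\mathbf{P}(X_1 + \dots + X_N > u) \leq Q \exp \left( - \big(\sqrt{u} - \sqrt{Q}\big)_+^2 \right).
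\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:Lp}]
For $k = J$, we have $M_J^p = (n e^{\beta^2 n/2})^{p-1} F_\eps^\beta$ and $n < h(J+1)$. The claim follows from \eqref{eq:first bound}, since $(p-1)\bar\gamma^2/2 \leq \alpha$.

Let $k < J$. By \eqref{eq:M}, \eqref{eq:X upper} and Lemma \ref{lem:Chernoff} with $Q = \kappa h N/s$,
\[
M_k(x) \leq \frac{n}{s}\, \kappa h N \exp \left( \frac{\beta^2 n}{2} - \frac{(\beta n - \sqrt{2 \kappa h N})_+^2}{2s} \right).
\]
We have $n/s = 1 + hk/s \leq 1 + k$, and $v_+^2/(2s) \geq \beta v - \beta^2 s/2$ for every real $v$. Since $n - s = hk$, we obtain a bound in which $\eps$ no longer appears:
\begin{equation}\label{eq:pointwise}
M_k(x) \leq (1+k)\, \kappa h N\, r_k^{\beta^2/2}\, e^{\beta \sqrt{2 \kappa h N}} .
\end{equation}
Let $V := hN/\lambda_k$. By Lemma \ref{lem:excursions}(iv) and $h \leq \lambda_k$, the variable $V - 1$ is stochastically dominated by an exponential variable of mean $1$. As $\kappa > 1$, this gives $\E[V^p e^{V/\kappa}] \leq C$. By the inequality of arithmetic and geometric means,
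\[
p \beta \sqrt{2 \kappa h N} \leq \frac{V}{\kappa} + \frac{\beta^2}{2} p^2 \kappa^2 \lambda_k .
\]
Raise \eqref{eq:pointwise} to the power $p$ and recall that $\lambda_k = hk + h + \log \Lambda$. We find
\[
\E [M_k(x)^p] \leq C (1+k)^p \lambda_k^p\, r_k^{p\beta^2/2}\, e^{\beta^2 p^2 \kappa^2 \lambda_k/2} \leq C k^{2p}\, r_k^{- \beta^2 p (\kappa^2 p - 1)/2} \leq C k^{2p} r_k^{-\alpha}.
\]
It remains to integrate over the bounded set $D_k$.
\end{proof}

\section{Convergence}\label{sec:convergence}

\begin{proposition}\label{prop:convergence}
For every bounded Borel function $f$ on $D$, $\Theta_\eps^\beta(f)$ converges in $L^1$ as $(\eps,\beta) \to (0,\gamma)$.
\end{proposition}

We use two more lemmas, both proved in Appendix \ref{sec:appendix}. The first is the von Bahr--Esseen inequality \cite{vBE65}.

\begin{lemma}\label{lem:vBE}
Let $p \in (1,2]$ and let $W_1, \dots, W_m \in L^p$ satisfy $\E[W_i \mid W_1, \dots, W_{i-1}] = 0$ for all $i$. Then $\E \abs{\sum_i W_i}^p \leq 2 \sum_i \E \abs{W_i}^p$.
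\end{lemma}

\begin{lemma}\label{lem:limit}
Fix $N$. Let $X_1, \dots, X_N$ be independent nonnegative variables whose laws depend on a parameter $s$. Assume that $s e^t\, \mathbf{P}(X_i > t) \to c_i \in [0,\infty)$ as $s \to \infty$, uniformly in $t \geq 0$. Then
\[
\psi_N(v) := s e^{sv}\, \mathbf{P}(X_1 + \dots + X_N > sv)
\]
converges as $s \to \infty$ to a polynomial $P_N(v)$, locally uniformly in $v \geq 0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:convergence}]
We may assume that $\abs{f} \leq 1$.

\medskip
\emph{Step 1: the increments are small.} Let $1 \leq k \leq j < J$. Set $\Delta(x) := f(x) (M_{j+1}(x) - M_j(x))$ for $x \in D_k$, and $\Delta(x) := 0$ otherwise. We claim that
\begin{equation}\label{eq:increment}
\E \abs{ \int \Delta(x)\, dx }^p \leq C j^{2p}\, r_j^{2(p-1) - \alpha}.
\end{equation}
Let $x \in D_k$. By Lemma \ref{lem:excursions}(ii) and the tower property, $\E[\Delta(x) \mid \Fc_j(x)] = 0$. By Lemma \ref{lem:excursions}(iii) and \eqref{eq:M}, $\Delta(y)$ is $\Fc_j(x)$-measurable whenever $\abs{x-y} > 2r_j$. Put $\rho := 3r_j$. For each $\xi \in [0,\rho)^2$, the finitely many variables $\Delta(x)$, $x \in (\xi + \rho \Z^2) \cap D_k$, listed in any order, therefore satisfy the assumption of Lemma \ref{lem:vBE}. H\"older's inequality and that lemma give
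\begin{align*}
\E \abs{ \int \Delta(x)\, dx }^p
& = \E \bigg| \int_{[0,\rho)^2} \sum_{x \in \xi + \rho \Z^2} \Delta(x)\, d\xi \bigg|^p
\leq \rho^{2(p-1)} \int_{[0,\rho)^2} \E \bigg| \sum_{x \in \xi + \rho \Z^2} \Delta(x) \bigg|^p d\xi \\
& \leq 2 \rho^{2(p-1)} \int_{D_k} \E \abs{\Delta(x)}^p dx .
\end{align*}
Since $D_k \subset D_j \subset D_{j+1}$, Proposition \ref{prop:Lp} now yields \eqref{eq:increment}.

\medskip
\emph{Step 2: convergence at a fixed scale.} Fix $k$, a point $x \in D_k$ and the path, and let $(\eps,\beta) \to (0,\gamma)$. Then $s \to \infty$ and $n/s \to 1$, while $N$ and the endpoints do not change. By \eqref{eq:X limit}, Lemma \ref{lem:limit} applies to the variables in \eqref{eq:M}. Hence
\[
M_k(x) = \frac{n}{s} \exp \left( - \frac{\beta^2 n}{2s}\, hk \right) \psi_N \left( \frac{\beta^2 n^2}{2s^2} \right) \longrightarrow r_k^{\gamma^2/2} P_N(\gamma^2/2).
\]
By Proposition \ref{prop:Lp}, $M_k$ stays bounded in $L^p$ for the finite measure $dx \otimes \prob$ on $D_k \times \Omega$. The convergence thus holds in $L^1(dx \otimes \prob)$, and $\int_{D_k} f M_k\, dx$ converges in $L^1(\prob)$.

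\medskip
\emph{Step 3: conclusion.} For $1 \leq k \leq J$,
\[
\Theta_\eps^\beta(f) - \int_{D_k} f M_k\, dx = \int_{D \setminus D_k} f F_\eps^\beta\, dx + \sum_{j=k}^{J-1} \int_{D_k} f\, (M_{j+1} - M_j)\, dx .
\]
By \eqref{eq:first bound} and \eqref{eq:increment}, the $L^1$ norm of the right hand side is at most
\[
\delta_k := \Lambda^2 \int_{D \setminus D_k} \log \frac{\Lambda}{\abs{x - x_0}}\, dx + C \sum_{j \geq k} j^2\, r_j^{(2(p-1) - \alpha)/p}.
\]
This does not depend on $\eps$ or $\beta$, and $\delta_k \to 0$ as $k \to \infty$ by \eqref{eq:alpha}. With Step 2, we get for every $k$
\[
\limsup_{(\eps,\beta),\, (\eps',\beta') \to (0,\gamma)} \E \big| \Theta_\eps^\beta(f) - \Theta_{\eps'}^{\beta'}(f) \big| \leq 2 \delta_k .
\]
The family is therefore Cauchy in $L^1$.
\end{proof}

\section{Vague convergence and identification of the limits}\label{sec:vague}

\begin{proof}[Proof of Theorem \ref{th:key}]
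We only have to show that the limits in Proposition \ref{prop:convergence} come from a measure. Take a countable dense subset of $C(\bar D)$ containing the constant $1$. By a diagonal argument, there is a sequence $\eps_m \to 0$ along which $\Theta_{\eps_m}^\gamma(g)$ converges almost surely for every $g$ in this subset. By the Riesz representation theorem, the measures $F_{\eps_m}^\gamma(x)\, dx$ then converge weakly, almost surely, to a finite measure $\Theta^\gamma$ on $\bar D$. For every $g \in C(\bar D)$, the $L^1$ limit of $\Theta_\eps^\beta(g)$ must be $\Theta^\gamma(g)$.

By Proposition \ref{prop:first} and dominated convergence, the mean measure of $\Theta^\gamma$ is
\[
\mathbf{1}_D(x)\, R(x,D)^{\gamma^2/2} G_D(x_0,x)\, dx.
\]
In particular $\Theta^\gamma(\partial D) = 0$ almost surely. Now let $f$ be bounded and Borel, $g \in C(\bar D)$ and $\beta \leq 2$. By Proposition \ref{prop:first} again, both $\E |\Theta_\eps^\beta(f-g)|$ and $\E |\Theta^\gamma(f-g)|$ are at most
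\[
\Lambda^2 \int_D \abs{f(x) - g(x)} \log \frac{\Lambda}{\abs{x-x_0}}\, dx .
\]
This can be made arbitrarily small by the choice of $g$. Hence $\Theta_\eps^\beta(f) \to \Theta^\gamma(f)$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:convergence} and \ref{th:identification}]
Define
\[
\mu^\gamma := \sqrt{2\pi}\, \gamma\, \Theta^\gamma, \qquad \nu^\gamma(dx,dt) := \Theta^\gamma(dx)\, \gamma e^{-\gamma t} dt .
\]
These measures have the properties stated in Theorem \ref{th:identification}, the finiteness coming from Proposition \ref{prop:first}. It remains to show that they are the limits of $\mu_\eps^\gamma$ and $\nu_\eps^\gamma$. Let $f$ be a Borel function on $D$ with $\abs{f} \leq 1$.

\medskip
\emph{The measures $\nu_\eps^\gamma$.} Let $b \in \R$. As soon as $\gamma + b/n \geq 0$, the definitions give
\begin{equation}\label{eq:nu}
\int f(x) \indic{t > b}\, \nu_\eps^\gamma(dx,dt) = e^{-\gamma b - b^2/(2n)}\, \Theta_\eps^{\gamma + b/n}(f).
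\end{equation}
By Theorem \ref{th:key}, this converges in $L^1$ to $e^{-\gamma b} \Theta^\gamma(f) = \int f(x) \indic{t>b}\, \nu^\gamma(dx,dt)$.

Let $\varphi$ be continuous with compact support in $D \times (\R \cup \{+\infty\})$, and choose $b$ such that $\varphi$ vanishes for $t \leq b$. By uniform continuity, $\varphi$ is a uniform limit of finite sums $\sum_i f_i(x) \indic{t > b_i}$ with $f_i$ bounded and $b_i \geq b$. By \eqref{eq:nu}, the expected mass of $D \times (b,\infty)$ under $\nu_\eps^\gamma$ stays bounded as $\eps \to 0$, and it is finite under $\nu^\gamma$. Hence $\int \varphi\, d\nu_\eps^\gamma \to \int \varphi\, d\nu^\gamma$ in $L^1$.

\medskip
\emph{The measures $\mu_\eps^\gamma$.} For $\ell \geq 0$,
\[
e^{\gamma \sqrt{\ell}} = 1 + \gamma n \int_0^\infty e^{\gamma \beta n} \indic{\ell > \beta^2 n^2}\, d\beta .
\]
Take $\ell = \ell_{x,\eps}(\tau)$, multiply by $\sqrt{n}\, e^{-\gamma^2 n/2} f(x)$ and integrate over $x$. Completing the square and substituting $\beta = \gamma + v/\sqrt{n}$, we see that $\mu_\eps^\gamma$ is a Gaussian average of the measures of Theorem \ref{th:key}:
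\[
\int f\, d\mu_\eps^\gamma = \sqrt{n}\, e^{-\gamma^2 n/2} \int_D f\, dx + \gamma \int_{-\gamma \sqrt{n}}^\infty e^{-v^2/2}\, \Theta_\eps^{\gamma + v/\sqrt{n}}(f)\, dv .
\]
Consequently,
\[
\E \abs{ \int f\, d\mu_\eps^\gamma - \sqrt{2\pi}\, \gamma\, \Theta^\gamma(f) } \leq o(1) + \gamma \int_{-\gamma \sqrt{n}}^\infty e^{-v^2/2}\, \E \abs{ \Theta_\eps^{\gamma + v/\sqrt{n}}(f) - \Theta^\gamma(f) } dv .
\]
For each $v$, the expectation on the right tends to $0$ by Theorem \ref{th:key}. By \eqref{eq:first bound}, which holds for all $\beta \geq 0$, it is at most $C \Lambda^{\gamma^2 + v^2/n}$. This is at most $C e^{v^2/4}$ once $n \geq 4 \log \Lambda$. By dominated convergence, $\int f\, d\mu_\eps^\gamma \to \int f\, d\mu^\gamma$ in $L^1$.

\medskip
Taking $f = \mathbf{1}_A$ gives the $L^1$ statements of Theorem \ref{th:convergence}. On each of the two spaces, the vague topology is generated by countably many continuous test functions with compact support. The convergence in probability of the measures follows.
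\end{proof}

\appendix

\section{Proofs of the lemmas on sums of random variables}\label{sec:appendix}

For the first two proofs, write $Y_0 := 0$, $Y_i := X_1 + \dots + X_i$ and $\phi_i(t) := \mathbf{P}(X_i > t)$. By independence, for $u \geq 0$,
\begin{equation}\label{eq:crossing}
\mathbf{P}(Y_i > u) = \mathbf{P}(Y_{i-1} > u) + \mathbf{E} \left[ \phi_i(u - Y_{i-1}) ; Y_{i-1} \leq u \right].
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:Chernoff}]
The case $N = 0$ is trivial, so assume that $Q > 0$. Let $\theta \in [0,1)$. Since $\phi_i(t) \leq q e^{-\theta t}$ for $t \geq 0$, the last term of \eqref{eq:crossing} is at most $q e^{-\theta u} \mathbf{E}[e^{\theta Y_N}]$. Moreover,
\[
\mathbf{E}[e^{\theta X_i}] = 1 + \int_0^\infty \theta e^{\theta t} \phi_i(t)\, dt \leq 1 + \frac{q\theta}{1-\theta}.
\]
Summing \eqref{eq:crossing} over $i$ gives
\[
\mathbf{P}(Y_N > u) \leq Q \exp \left( -\theta u + \frac{Q \theta}{1-\theta} \right).
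\]
Take $\theta = 1 - \sqrt{Q/u}$ if $u > Q$, and $\theta = 0$ otherwise.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Let $\psi_i(v) := s e^{sv} \mathbf{P}(Y_i > sv)$, so that $\psi_0 = 0$. Multiply \eqref{eq:crossing}, taken at $u = sv$, by $s e^{sv}$. By assumption, uniformly in $v \geq 0$,
\[
\psi_i(v) = \psi_{i-1}(v) + (c_i + o(1))\, \mathbf{E} \left[ e^{Y_{i-1}} ; Y_{i-1} \leq sv \right].
\]
The identity $\mathbf{E}[e^{Y \wedge u}] = 1 + \int_0^u e^t\, \mathbf{P}(Y > t)\, dt$, valid for $Y \geq 0$, shows that
\[
\mathbf{E} \left[ e^{Y_{i-1}} ; Y_{i-1} \leq sv \right] = 1 + \int_0^v \psi_{i-1}(v')\, dv' - \frac{\psi_{i-1}(v)}{s}.
\]
By induction on $i$, $\psi_i$ converges locally uniformly to the polynomial $P_i$ defined by $P_0 = 0$ and $P_i(v) = P_{i-1}(v) + c_i \left( 1 + \int_0^v P_{i-1} \right)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vBE}]
The derivative $\chi(u) = p \operatorname{sgn}(u) \abs{u}^{p-1}$ of $\abs{u}^p$ satisfies $\abs{\chi(u+t) - \chi(u)} \leq 2p \abs{t}^{p-1}$. Integrating in $t$ gives
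\[
\abs{u+v}^p \leq \abs{u}^p + \chi(u) v + 2 \abs{v}^p .
\]
Apply this with $u = W_1 + \dots + W_{i-1}$ and $v = W_i$. The term $\chi(u) v$ is integrable by H\"older's inequality and has mean zero. Take expectations and sum over $i$.
\end{proof}

\end{document}
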